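\documentclass[10pt]{article}
\usepackage{times,amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\title{The optimal strong order of a stochastic differential equation and the splitting integrators that attain it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every Stratonovich equation with smooth vector fields, the best strong order available to algorithms that observe $N$ linear functionals of the Brownian motion. The order is $\mu-1/2$, where $\mu$ is the least weight of a Lie bracket that contains at least two noise fields and does not vanish along the trajectory. The lower bound covers adaptive and randomized algorithms, holds in probability, and needs no growth or nondegeneracy hypothesis. It is attained by a splitting integrator that applies the noise at $\mu$ Gauss nodes in each step. If iterated integrals with up to $r$ stochastic letters are observed, the same rule holds with $r+1$ noise fields in place of two. As an application, we show that the optimal strong order of the Langevin equations with a nonlinear force is exactly $7/2$.
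\end{abstract}

\section{Introduction}

We determine how far the strong order of an integrator for a given stochastic differential equation (SDE) can be raised. Alamo and Sanz-Serna \cite{AS} used word series to write down the order conditions of stochastic splitting integrators, and stressed that for a specific problem many of those conditions are void. Their technique gives the order of a proposed integrator, but does not tell which orders are possible. The difficulty is that the strong order conditions involve iterated integrals, while most integrators only have access to Gaussian variables, that is, to linear functionals of the Brownian path.

The answer is a single rule. Give weight $1$ to the drift and weight $1/2$ to each noise field, and let $\mu$ be the least weight of an iterated Lie bracket that contains at least two noise fields and does not vanish identically along the trajectory. Then {\em the smallest error at the final time that can be achieved with $N$ linear functionals is of exact order $N^{-(\mu-1/2)}$, and a splitting integrator achieves it.} The functionals may be chosen adaptively, and the algorithm may know the vector fields completely and do any amount of computation. There is a corresponding rule for algorithms that observe L\'evy areas or higher iterated integrals. The precise statement is Theorem~\ref{th:main}.

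The closest earlier results known to us are of three kinds.
\begin{itemize}
\item {\em Point values.} Clark and Cameron \cite{CC} found the barrier $1/2$ for methods based on Brownian increments. M\"uller-Gronbach \cite{MG1}, \cite{MG2} obtained sharp bounds, of order $1/2$ or $1$, for adaptively chosen point values. For prescribed data on a fixed grid, there is a theory of asymptotically efficient schemes \cite{newton}, \cite{CG}.
\item {\em Linear functionals.} Dickinson \cite{dickinson} proved the barrier $1/2$ for the approximation of one L\'evy area. Linear functionals are also studied in \cite{HMR}, for the approximation of the whole path of a scalar equation. On the constructive side, Foster, dos Reis and Strange \cite{FRS} gave splitting methods of order $3/2$ for commutative noise.
\item {\em Langevin dynamics.} The algorithms ABOBA and BAOAB examined in \cite{AS} have strong order $1$. Derivative-free methods of order $3$ appear in \cite{MT03}, \cite{FLO}, \cite{SF}; see the survey \cite{foster}. Cao, Lu and Wang \cite{CLW} proved a barrier $3/2$ in the worst case over potentials with bounded Hessian, which does not restrict the order for an individual smooth potential.
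\end{itemize}
Our theorem covers each smooth equation individually. It gives the barrier $1/2$ for every equation with noncommuting noise ($\mu=1$), shows that $3/2$ cannot be improved when $\mu=2$, and identifies all the higher barriers. For Langevin dynamics $\mu=4$, so that order $3$ can be improved, but only to $7/2$.

Section 2 fixes the notation. In Section 3 we simplify word series by discarding brackets that vanish along the trajectory. The integrators are built in Section 4, and Section 5 contains the lower bounds and the main theorem. Section 6 treats Langevin dynamics and Section 7 indicates the limits of the results. Estimates of a standard nature are collected in an Appendix.

\section{Preliminaries}

\subsection{Words and word series}

We fix $T>0$ and consider
\begin{equation}\label{eq:sde}
dx=f_a(x)\,dt+\sum_{i=1}^m f_i(x)\circ dB_i,\qquad x(0)=x_0,
\end{equation}
with vector fields of class $C^\infty$ in an open set $U\subset\R^d$. Let $\Omega_T$ be the event that the solution exists in $U$ up to time $T$.

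The alphabet has one deterministic letter $a$, of weight $1$, and stochastic letters $A_1,\dots,A_m$, of weight $1/2$. The weight $\|w\|$ of a word is the sum of the weights of its letters. Series of words are multiplied by concatenation, which is the convolution product of \cite{AS}. Let $D_a$ and $D_{A_i}=D_i$ be the derivatives along $f_a$ and $f_i$. For $w=\ell_1\dots\ell_n$ put $D_w=D_{\ell_1}\cdots D_{\ell_n}$ and $f_w=D_w\,id$. For a finite linear combination $\delta$ of words, $D_\delta$ and $f_\delta$ are defined by linearity. Jacobian matrices are denoted by $\partial$.

The series $J(t;t_0)=\sum_wJ_w(t;t_0)\,w$ of iterated Stratonovich integrals solves
\begin{equation}\label{eq:J}
dJ=J\Big(a\,dt+\sum_iA_i\circ dB_i\Big),\qquad J(t_0;t_0)=1,
\end{equation}
and satisfies Chen's identity $J(t_2;t_0)=J(t_1;t_0)J(t_2;t_1)$. We abbreviate $J=J(h;0)$. The variables $h^{-\|w\|}J_w$ have all moments, and their joint law does not depend on $h$.

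Until Section~\ref{sec:main} we assume:
\begin{itemize}
\item[(H)] $U=\R^d$, the derivatives of every order $\geq1$ of the vector fields are bounded, and $f_1,\dots,f_m$ are bounded.
\end{itemize}
The symbol $\OO(h^\kappa)$ stands for a random variable whose $L^p$ norm is, for each finite $p$, at most $C(1+|x|)^Ch^\kappa$, where $x$ is the starting point of the step. The factor $(1+|x|)^C$ may be dropped if the fields have compact support. For $\mu\in(1/2)\N$, the solution map $\phi$ over $[0,h]$ satisfies
\begin{equation}\label{eq:taylor}
\phi(x)=\sum_{\|w\|\leq\mu}J_wf_w(x)+\OO(h^{\mu+1/2}).
\end{equation}
Consider also the composition of the flows of the letters $\ell_1,\dots,\ell_I$, in this order, for times $\tau_1,\dots,\tau_I$. Suppose that the times are fixed multiples of $h$ for $a$ and centred Gaussian with variance $\OO(h)$ for the $A_i$. Then \eqref{eq:taylor} holds for the composition, with $e^{\tau_1\ell_1}\cdots e^{\tau_I\ell_I}$ in place of $J$ (see the Appendix).

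\subsection{Brackets and indices}

A {\em bracket} is a letter or the commutator of two brackets. If $\beta$ is a bracket, $D_\beta$ is the derivative along $f_\beta$, and $f_{[\beta,\gamma]}=(\partial f_\gamma)f_\beta-(\partial f_\beta)f_\gamma$. By the shuffle relations, $\log J$ is a series of brackets \cite{reut}.

For $r\geq1$ we define, on $\Omega_T$, the {\em index}
\[
\mu_r=\min\left\{\|\beta\|:\begin{array}{l}\beta\text{ is a bracket with more than $r$ stochastic letters}\\ \text{and }f_\beta(x(t))\neq0\text{ for some }t\in[0,T]\end{array}\right\},
\]
with $\min\emptyset=\infty$. The index may be random. Events that involve it are understood to be subsets of $\Omega_T$.

\subsection{Algorithms}

An {\em algorithm with $N$ queries} draws a random seed independent of $B$, asks $N$ questions about $B$ in succession, and returns an approximation $\widehat x$ to $x(T)$. Each question, and the output, is an arbitrary measurable function of the seed and of the earlier answers. We consider two classes.
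\begin{itemize}
\item A {\em linear query} asks for $\lambda(B)$, where $\lambda$ is a continuous linear functional on $C([0,T];\R^m)$. This includes point values, time integrals, and Fourier or Legendre coefficients over any subinterval.
\item An {\em $(r,L)$-query} asks for $J_w(t';t)$, where $0\leq t<t'\leq T$ and $w$ has at most $L$ letters, at most $r$ of them stochastic. We use the continuous version of $J$, so that $t$ and $t'$ may be random.
\end{itemize}
A sequence $\widehat x_N$ of algorithms with at most $N$ queries {\em has order $\kappa$ on an event $E$} if
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\PP\big(E,\ |\widehat x_N-x(T)|>KN^{-\kappa}\big)=0,
\]
where an undefined output counts as an infinite error. We say that {\em $\kappa$ is a barrier on $E$} for a class of queries if, for each $\varepsilon>0$, there are $\eta>0$ and $N_0$ such that every algorithm with $N\geq N_0$ queries satisfies
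\[
\PP\big(E,\ |\widehat x-x(T)|\leq\eta N^{-\kappa}\big)\leq\varepsilon .
\]
By Markov's inequality, a barrier also applies to algorithms with a random number of queries of mean at most $N$.

\subsection{References and discussion}

Several ingredients are borrowed. Comparing the solutions driven by two Brownian motions that an algorithm cannot distinguish is the coupling of noise technique of \cite{MGY}. Conditioning a Gaussian vector on adaptive linear data is classical in information-based complexity \cite{TWW}. Deterministic splittings with kicks at Gauss nodes go back to \cite{mclachlan}, \cite{LR}, and for two nodes our integrator is essentially a method of \cite{FRS}. When $m=1$, the brackets that determine $\mu_1$ are those that obstruct local controllability and forward deterministic splittings in the work of Beauchard, Busnot Laurent and Marbach \cite{BLM}.

\section{Reducing the word series}

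Fix $r\geq1$ and $\mu\in(1/2)\N$, $\mu\geq1$. Call a bracket {\em low} if it has more than $r$ stochastic letters and weight $<\mu$. Let $\I$ be the two-sided ideal generated by the low brackets, and set
\[
\Sigma=\{x:\ D_wf_\beta(x)=0\text{ for all words $w$ and all low brackets }\beta\}.
\]
We write $\delta\equiv\delta'$ if the part of $\delta-\delta'$ of weight $\leq\mu$ lies in $\I$. This relation is compatible with products. An element of weight $\mu$, multiplied on either side by a letter, is $\equiv0$.

\begin{lemma}\label{lem:ideal}
(i) If $\delta\in\I$ and $x\in\Sigma$, then $f_\delta(x)=0$.

(ii) Almost surely on $\{\mu_r\geq\mu\}$, $x(t)\in\Sigma$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
The ideal is spanned by the products $w\beta w'$ with $\beta$ low. Since $f_{w\beta w'}=D_w\big((\partial f_{w'})f_\beta\big)$, (i) follows from the Leibniz rule.

For (ii), let $\chi$ be smooth and suppose that $\chi(x(\cdot))$ vanishes on $[0,T]$ on an event $E$. Its quadratic variation $\sum_i\int_0^T(D_i\chi)^2(x(t))\,dt$ is a limit in probability of sums of squared increments, so it vanishes a.s.\ on $E$. By continuity, the $D_i\chi$ vanish along the trajectory a.s.\ on $E$. Repeating the argument, so do the $D_i^2\chi$. In Ito's formula for $\chi(x(t))$ the martingale part is zero on $E$, because its quadratic variation is. Hence $D_a\chi$ vanishes along the trajectory too. Now start from the components of the $f_\beta$ and use induction on the length of $w$.
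\end{proof}

Let $\Lambda$ be the part of $\log J$ of weight $\leq\mu$ with at most $r$ stochastic letters. Choose a basis $\F$ of the span of the brackets of weight $\mu$ with more than $r$ stochastic letters, and let $\sum_{\beta\in\F}\zeta_\beta\beta$ be the corresponding part of $\log J$. All other terms of weight $\leq\mu$ in $\log J$ lie in $\I$, and therefore
\begin{equation}\label{eq:general}
J\equiv e^{\Lambda}+\sum_{\beta\in\F}\zeta_\beta\beta,\qquad\zeta_\beta=\OO(h^\mu).
\end{equation}

In the rest of this section $r=1$, and we make \eqref{eq:general} explicit. Put $g_i^0=A_i$ and $g_i^{l+1}=[a,g_i^l]$. When $\mu=k+1$ is an integer, put
\[
v_{ij}=\tfrac12\big([A_i,g_j^k]+(-1)^{k+1}[A_j,g_i^k]\big),\qquad\text{so that}\quad v_{ji}=(-1)^{k+1}v_{ij}.
\]

\begin{lemma}\label{lem:quadratic}
The index $\mu_1$ is a.s.\ an integer or $\infty$. If $\mu=k+1$ is an integer, then
\begin{equation}\label{eq:gg}
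[g_i^l,g_j^{k-l}]\equiv(-1)^lv_{ij},\qquad0\leq l\leq k,
\end{equation}
and, a.s.\ on $\{\mu_1=\mu\}$, some $f_{v_{ij}}$ is not identically zero along the trajectory.
\end{lemma}
\begin{proof}
For $l+l'=k-1$ the Jacobi identity gives
\[
[g_i^{l+1},g_j^{l'}]+[g_i^l,g_j^{l'+1}]=[a,[g_i^l,g_j^{l'}]]\in\I.
\]
Thus $[g_i^l,g_j^{k-l}]\equiv(-1)^l[A_i,g_j^k]$. The case $l=k$ shows that $[A_i,g_j^k]\equiv v_{ij}$, which proves \eqref{eq:gg}.

The Lie algebra generated by the $g_i^l$ is invariant under $[a,\cdot\,]$, so it contains all brackets with a stochastic letter. A bracket of weight $\mu$ with $n\geq2$ stochastic letters is therefore a combination of elements $[\dots[[g,g],g],\dots,g]$ of weight $\mu$ with $n$ factors. If $n\geq3$, the innermost commutator is low and the element lies in $\I$. If $n=2$, then $\mu$ is an integer and \eqref{eq:gg} applies. The remaining assertions follow from Lemma~\ref{lem:ideal}.
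\end{proof}

Let $\mu=k+1$ and $g_i(t)=e^{ta}A_ie^{-ta}=\sum_lt^lg_i^l/l!$. From \eqref{eq:gg} and the binomial formula,
\begin{equation}\label{eq:central}
[g_i(t'),g_j(t)]\equiv\frac{(t-t')^k}{k!}\,v_{ij}.
\end{equation}
These commutators have weight $\mu$, so their products with letters are $\equiv0$.

\begin{prop}\label{prop:normal}
For $r=1$ and $\mu=k+1$,
\begin{equation}\label{eq:normal}
J\equiv e^Ge^{ha}+\frac1{2\,k!}\sum_{i,j}q_{ij}v_{ij},
\end{equation}
where
\[
G=\sum_i\sum_{l=0}^k\frac{g_i^l}{l!}\int_0^ht^l\,dB_i(t),\qquad
q_{ij}=\int_0^h\!\!\int_0^t(t-t')^k\circ dB_i(t')\circ dB_j(t).
\]
The sum in \eqref{eq:normal} has mean zero.
\end{prop}
\begin{proof}
We work in the finite-dimensional quotient algebra defined by $\equiv$. Put $G(t)=\sum_i\int_0^tg_i(t')\,dB_i(t')$, so that $G(h)=G$. By \eqref{eq:J}, $V(t)=J(t;0)e^{-ta}$ solves $dV=V\circ dG$. By \eqref{eq:central}, $d\,e^{G(t)}=e^{G(t)}\circ dG-\frac12[G(t),\circ\,dG]$. Hence $e^{G(t)}+\frac12\int_0^t[G,\circ\,dG]$ solves the same linear equation as $V$, with the same initial value. Evaluating the integral with \eqref{eq:central} gives \eqref{eq:normal}. If $k\geq1$ or $i\neq j$, then $q_{ij}$ is an Ito integral and is centred. If $k=0$, then $v_{ii}=0$.
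\end{proof}

\section{Integrators of optimal order}

From now on $h=T/n$ and $t_\nu=\nu h$. We call $[t_\nu,t_{\nu+1}]$ the $\nu$-th {\em cell}, and we describe the integrators on the cell $[0,h]$.

\subsection{Gauss splitting}

Let $c_1<\dots<c_s$ be the Gauss--Legendre nodes of $[0,1]$, with weights $b_j$ and Lagrange polynomials $\ell_j$. Define the linear functionals
\[
\xi_{ji}=\int_0^h\ell_j(t/h)\,dB_i(t),\qquad j=1,\dots,s,\quad i=1,\dots,m.
\]
The quadrature is exact for $\ell_j\ell_{j'}$, so the $\xi_{ji}$ are {\em independent}, with laws $\mathcal N(0,b_jh)$.

A step of the {\em $s$-stage Gauss splitting} follows the flow of $f_a$ from time $0$ to time $h$. At each time $c_jh$ it stops and applies, for $i=1,\dots,m$ in turn, the flow of $f_i$ for the time $\xi_{ji}$ (a {\em kick}). If $f_a$ is a sum of fields with bounded derivatives, each of the $s+1$ drift substeps may be replaced by a deterministic splitting method of order $s$ or higher.

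\begin{prop}\label{prop:gauss}
Assume (H) and let $\mu\leq s$ be a positive integer. For each finite $p$, the numerical solution $y_\nu$ satisfies
\[
\Big\|1_{\{\mu_1\geq\mu\}}\max_{\nu\leq n}|y_\nu-x(t_\nu)|\Big\|_p\leq Ch^{\mu-1/2}.
\]
\end{prop}
\begin{proof}
Put $k=\mu-1$ and suppose first that the drift substeps are exact. Moving the exponentials of $a$ to the right, we find that the series of one step is
\[
\widetilde J=\Big(\prod_{j=1}^s\prod_{i=1}^m e^{\xi_{ji}g_i(c_jh)}\Big)e^{ha}.
\]
If $X$ and $X'$ are combinations of the $g_i^l$, then $e^Xe^{X'}\equiv e^{X+X'}+\frac12[X,X']$ by \eqref{eq:central}. Furthermore $\sum_jc_j^l\ell_j(t)=t^l$ for $l\leq k$, so that $\sum_{j,i}\xi_{ji}g_i(c_jh)\equiv G$. Therefore
\[
\widetilde J\equiv e^Ge^{ha}+\frac{h^k}{2\,k!}\sum(c_{j'}-c_j)^k\,\xi_{ji}\xi_{j'i'}\,v_{ii'},
\]
where the sum runs over the pairs of distinct kicks with $(j,i)$ applied before $(j',i')$. This sum is centred by independence.

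Compare with \eqref{eq:normal}, using \eqref{eq:taylor} and Lemma~\ref{lem:ideal}(i). For $x\in\Sigma$, the local error is a centred $\OO(h^\mu)$ term plus $\OO(h^{\mu+1/2})$. Approximate drift substeps only add $\OO(h^{s+1})$. The result follows from Lemma~\ref{lem:ideal}(ii) and Lemma~\ref{lem:global} of the Appendix.
\end{proof}

\subsection{Using iterated integrals}

For general $r$ and $\mu$, motivated by \eqref{eq:general}, we set
\begin{equation}\label{eq:scheme}
\widetilde J=e^\Lambda+\sum_{\beta\in\F}(\E\zeta_\beta)\beta,\qquad
\Psi(x)=\sum_{\|w\|\leq\mu}\widetilde J_wf_w(x).
\end{equation}
The coefficients of $\Lambda$ are polynomials in the $J_w$ with $\|w\|\leq\mu$ and at most $r$ stochastic letters. A step thus requires a fixed number of $(r,2\mu)$-queries.

\begin{prop}\label{prop:taylor}
If the fields have compact support, the bound in Proposition~\ref{prop:gauss} holds for the integrator \eqref{eq:scheme}, with $\mu_r$ in place of $\mu_1$.
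\end{prop}
\begin{proof}
For $x\in\Sigma$ we have $\phi(x)-\Psi(x)=\sum_\beta(\zeta_\beta-\E\zeta_\beta)f_\beta(x)+\OO(h^{\mu+1/2})$. Apply Lemmas~\ref{lem:ideal}(ii) and~\ref{lem:global}.
\end{proof}

\section{Order barriers}

In Sections \ref{sec:resample}--\ref{sec:iterated} the fields have compact support. The plan is to disclose almost all of the Brownian path to the algorithm, and to show that $N$ queries cannot resolve what is left.

\subsection{Resampling the noise}\label{sec:resample}

The increments of $B$ within a cell form a {\em piece}. Let $\Gamma$ be a function of a piece that determines its total increment, and let $\Gamma_\nu$ be its value on the $\nu$-th piece. Construct $B'$ by redrawing each piece from its conditional law given $\Gamma_\nu$, independently for different cells and independently of the seed. Then:
\begin{itemize}
\item $B'$ is a Brownian motion, equal to $B$ at the grid points, and $\Gamma_\nu$ is a function of $B'$.
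\item The pairs of pieces in different cells are i.i.d., and each pair is exchangeable given $\Gamma_\nu$.
\item Given $B'$ and the seed, the pieces of $B$ are independent, and the $\nu$-th has the conditional law given $\Gamma_\nu$.
\end{itemize}
A prime marks objects computed from $B'$. We suppose that there are a finite family $\F$ of combinations of brackets, independent of $h$, and functions $\zeta_\beta=\OO(h^\mu)$ of a piece, such that
\begin{equation}\label{eq:local}
\phi(x)-\phi'(x)=\sum_{\beta\in\F}(\zeta_\beta-\zeta'_\beta)f_\beta(x)+\OO(h^{\mu+1/2}),\qquad x\in\Sigma.
\end{equation}
Let $Y(t)=\partial x(t)/\partial x_0$. Fix a coordinate $\iota\in\{1,\dots,d\}$ and define
\[
z_\beta(t)=\big[Y(T)Y(t)^{-1}f_\beta(x(t))\big]^\iota,\qquad z=(z_\beta)_{\beta\in\F}.
\]
Let $E$ be the event that $\mu_r=\mu$ and $z$ is not identically zero on $[0,T]$.

\begin{prop}\label{prop:resample}
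(i) We have $\E\big(1_E|x^\iota(T)-S|\big)\leq Ch^\mu$, where
\[
S=x'^{\,\iota}(T)+\sum_{\nu=0}^{n-1}\sum_{\beta\in\F}z'_\beta(t_\nu)(\zeta_{\nu\beta}-\zeta'_{\nu\beta}).
\]
(ii) For $\alpha>0$, let $E'$ be the event, determined by $B'$, that $|z'(t_\nu)|\geq\alpha$ for at least $\alpha n$ cells. For each $\varepsilon>0$ there is $\alpha>0$ such that $\PP(E\setminus E')\leq\varepsilon$ for all large $n$.
\end{prop}
\begin{proof}
(i) Write $x_\nu=x(t_\nu)$, $e_\nu=x_\nu-x'_\nu$ and $\Delta_\nu=\phi_\nu-\phi'_\nu$, where $\phi_\nu$ is the solution map of the $\nu$-th cell. Let $\E_\nu$ denote expectation given $B$ and $B'$ on $[0,t_\nu]$. Let $\tau$ be the first $\nu$ with $x_\nu\notin\Sigma$, or $n$ if there is none. By Lemma~\ref{lem:ideal}, $\tau=n$ a.s.\ on $E$.

By exchangeability, $\Delta_\nu(x)$ and $\zeta_{\nu\beta}-\zeta'_{\nu\beta}$ have conditional mean zero given $\Gamma_\nu$. The same is then true of the remainder $R_\nu(x)$ in \eqref{eq:local}. Lemma~\ref{lem:global}, with $\Psi=\phi'$, gives
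\begin{equation}\label{eq:e}
1_{\{\nu\leq\tau\}}e_\nu=\OO(h^{\mu-1/2}).
\end{equation}
Put $P_\nu=\partial\phi'_\nu(x'_\nu)$ and $Y'_\nu=Y'(t_\nu)$, so that $Y'_{\nu+1}=P_\nu Y'_\nu$. Taylor's formula yields
\[
e_{\nu+1}=P_\nu e_\nu+Q_\nu+\Delta_\nu(x_\nu),\qquad
Q_\nu=\int_0^1(1-u)\,\partial^2\phi'_\nu(x'_\nu+ue_\nu)[e_\nu,e_\nu]\,du.
\]
By \eqref{eq:variational}, the conditional $L^p$ norms of $Q_\nu$ are at most $Ch^{1/2}|e_\nu|^2$, and $|\E_\nu Q_\nu|\leq Ch|e_\nu|^2$. For $\nu<\tau$,
\begin{equation}\label{eq:telescope}
(Y'_{\nu+1})^{-1}e_{\nu+1}-(Y'_\nu)^{-1}e_\nu
=(Y'_\nu)^{-1}\Big(\sum_\beta(\zeta_{\nu\beta}-\zeta'_{\nu\beta})f_\beta(x'_\nu)+\rho_\nu\Big),
\end{equation}
where
\[
\rho_\nu=R_\nu(x_\nu)+\sum_\beta(\zeta_{\nu\beta}-\zeta'_{\nu\beta})\big(f_\beta(x_\nu)-f_\beta(x'_\nu)\big)
+(P_\nu^{-1}-I)\Delta_\nu(x_\nu)+P_\nu^{-1}Q_\nu.
\]
On $\{\nu<\tau\}$, the first and third terms are $\OO(h^{\mu+1/2})$. By \eqref{eq:e}, the second and fourth are $\OO(h^{2\mu-1/2})$. Since $\mu\geq1$, we obtain $1_{\{\nu<\tau\}}\rho_\nu=\OO(h^{\mu+1/2})$.

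We turn to $\E_\nu\rho_\nu$. The first two terms contribute nothing. By \eqref{eq:variational}, $P_\nu^{-1}-I$ is the sum of an $\OO(h)$ term and a term linear in the total increment of the piece. That increment is determined by $\Gamma_\nu$, so the linear term times $\Delta_\nu(x_\nu)$ has conditional mean zero. The third term thus contributes $\OO(h^{\mu+1})$. The fourth contributes at most $Ch|e_\nu|^2=\OO(h^{2\mu})$. Hence $1_{\{\nu<\tau\}}\E_\nu\rho_\nu=\OO(h^{\mu+1})$.

The matrices $(Y'_\nu)^{\pm1}$ are adapted and bounded in every $L^p$. Inequality \eqref{eq:burkholder} therefore shows that $\sum_{\nu<\tau}(Y'_\nu)^{-1}\rho_\nu=\OO(h^\mu)$. To finish, sum \eqref{eq:telescope} over $\nu$ and multiply by $Y'_n$.

(ii) The process $z$ is continuous. For small $\alpha$, on $E$ and outside a set of probability $\varepsilon/2$, we thus have $|z|\geq2\alpha$ on an interval of length $2\alpha T$. For large $n$ that interval contains at least $\alpha n$ points $t_\nu$, $\nu<n$. The pair $(x,Y)$ solves a nonexploding SDE with smooth coefficients, so its Euler--Maruyama approximations converge in probability, uniformly on the grid. Those approximations are the same for $B$ and $B'$. It follows that $\max_\nu|z(t_\nu)-z'(t_\nu)|\to0$ in probability.
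\end{proof}

Given $\varepsilon$, we fix $\alpha$ as in (ii). Given an algorithm with $N$ queries, we take
\begin{equation}\label{eq:n}
n=\lceil8N/\alpha\rceil.
\end{equation}
The constants below do not depend on $N$ or on the algorithm.

\subsection{Linear queries}

Let $r=1$ and $\mu=k+1$. Let $\psi_1,\psi_2$ be the orthonormal Legendre polynomials on $[0,1]$ of degrees $k+1$ and $2k+2$. The variables
\[
\theta_{\nu il}=h^{-1/2}\int_{t_\nu}^{t_{\nu+1}}\psi_l\big((t-t_\nu)/h\big)\,dB_i(t),\qquad l=1,2,
\]
form a standard Gaussian vector $\theta$. We take as $\Gamma$ the piece with these two modes removed:
\[
\Gamma_i(t)=B_i(t)-h^{1/2}\sum_{l=1}^2\theta_{0il}\int_0^{t/h}\psi_l(u)\,du,\qquad0\leq t\leq h.
\]
The vector $\theta$ is independent of the $\Gamma_\nu$. Since the $\psi_l$ are orthogonal to the polynomials of degree $\leq k$, $\Gamma$ determines the element $G$ in \eqref{eq:normal} and the total increment. Hence \eqref{eq:local} holds with $\F=(v_{ij})$ and $\zeta_{ij}=q_{ij}/(2\,k!)$.

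\begin{lemma}\label{lem:linear}
For linear queries and every $y>0$,
\[
\PP\big(E',\ |S-\widehat x^{\,\iota}|\leq y\big)\leq C\big(y/h^{\mu-1/2}\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Define the $2\times2$ matrix
\[
H_{ll'}=\int_0^1\!\!\int_0^t(t-t')^k\psi_l(t')\psi_{l'}(t)\,dt'\,dt.
\]
The same integral over the whole square vanishes, whence $H^{\mathsf T}=(-1)^{k+1}H$. Also $H_{12}\neq0$, because $\int_0^t(t-t')^k\psi_1(t')\,dt'$ is a polynomial of exact degree $2k+2$. Up to a constant, $q_{ij}$ is a double Ito integral. Expanding it in the Legendre basis, we see that on the $\nu$-th cell it equals $h^\mu\sum_{l,l'}H_{ll'}\theta_{\nu il}\theta_{\nu jl'}$ plus an affine function of $\theta$ whose coefficients depend on $\Gamma_\nu$.

Condition on the seed and on $B'$, and suppose that $E'$ occurs. Then $\theta$ is standard Gaussian and each query is an affine function of $\theta$. Moreover $S$ is a polynomial of degree two in $\theta$. Its quadratic part is $\theta^{\mathsf T}K\theta$, where $K$ is block diagonal with blocks
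\[
\frac{h^\mu}{2\,k!}\,\big(z'_{ij}(t_\nu)\big)_{i,j}\otimes H.
\]
These are symmetric, because transposition multiplies both factors by $(-1)^{k+1}$. The norm of a block is at least the modulus of any of its entries. Therefore $K$ has at least $\alpha n$ singular values $\geq ch^\mu$, where $c=\alpha|H_{12}|/(2m\,k!)$.

By Gram--Schmidt, we may assume that the answers are $u_1\cdot\theta,\dots,u_N\cdot\theta$, where the $u_j$ are orthonormal and each is determined by the earlier answers. (Replacing a redundant query by a new one only adds information.) Given the first $j$ answers, the component of $\theta$ orthogonal to $u_1,\dots,u_j$ is standard Gaussian in that orthogonal complement. This follows by induction, since $u_{j+1}$ is then a fixed vector.

Let $\Pi$ be the orthogonal projection onto the complement of $u_1,\dots,u_N$. Given all the answers, $\widehat x$ is fixed, and $S-\widehat x^{\,\iota}$ is a polynomial in a standard Gaussian vector, with quadratic part $\Pi K\Pi$. The rank of $K-\Pi K\Pi$ is at most $2N\leq\alpha n/4$. So $\Pi K\Pi$ retains at least $\alpha n/2$ singular values $\geq ch^\mu$. In terms of the Frobenius norm, the conditional variance of $S$ is at least
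\[
2\|\Pi K\Pi\|_F^2\geq c^2\alpha n\,h^{2\mu}=c^2\alpha T\,h^{2\mu-1}.
\]
We conclude with the Carbery--Wright inequality \cite{CW}: a nonzero polynomial $X$ of degree at most two in a Gaussian vector satisfies $\PP(|X|\leq y)\leq C(y/\|X\|_2)^{1/2}$, with $C$ universal.
\end{proof}

\subsection{Iterated integrals}\label{sec:iterated}

Now let $r\geq1$ and $L\geq2\mu$. We take as $\Gamma$ the family of all $J_w$ with at most $L$ letters, at most $r$ of them stochastic. Since $\Gamma$ determines $\Lambda$, \eqref{eq:local} holds with the $\F$ and $\zeta_\beta$ of \eqref{eq:general}.

\begin{lemma}\label{lem:iterated}
For $(r,L)$-queries and $y\geq h^\mu$,
\[
\PP\big(E',\ |S-\widehat x^{\,\iota}|\leq y\big)\leq\varepsilon+Cy/h^{\mu-1/2}.
\]
\end{lemma}
\begin{proof}
Truncated at length $L$, \eqref{eq:J} is an SDE in the free nilpotent group. In exponential coordinates, the coefficient of $a$ is the time. The brackets other than $a$ span the remaining directions, so the parabolic H\"ormander condition holds. By H\"ormander's theorem \cite{hormander}, the remaining coordinates of $\log J$ have a joint density. Those with at most $r$ stochastic letters determine $\Gamma$ and are determined by it. The $\zeta_\beta$ are among the others. Hence $\zeta=(\zeta_\beta)$ has a.s.\ a conditional density given $\Gamma$.

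Call a cell {\em diffuse} if
\[
\PP\big(h^{-\mu}u\cdot\zeta_\nu\in I\mid\Gamma_\nu\big)\leq1/2
\]
for all unit vectors $u$ and all intervals $I$ of length $\varrho$. A law with a density gives uniformly small mass to thin slabs. We may therefore choose $\varrho\in(0,1/\alpha)$, independent of $h$ by scaling, so that a cell fails to be diffuse with probability at most $\varepsilon\alpha/2$. By Markov's inequality, outside an event of probability $\varepsilon$ determined by $B'$, at most $\alpha n/2$ cells are not diffuse. Condition on the seed and on a value of $B'$ for which this bound and $E'$ hold.

Whenever the algorithm asks for $J_w(t';t)$, we reveal the whole piece of $B$ in the two cells that contain $t$ and $t'$. By Chen's identity, the answer is determined by those pieces and by the $\Gamma_\nu$ of the intermediate cells, which are known. Each cell to be revealed is selected using only what has been revealed before. By induction, at the end the unrevealed pieces are still conditionally independent, with unchanged laws, and $\widehat x$ is known.

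At most $2N\leq\alpha n/4$ cells have been revealed. At least $\alpha n/4$ unrevealed cells are thus diffuse and satisfy $|z'(t_\nu)|\geq\alpha$. For each of them, the summand $z'(t_\nu)\cdot\zeta_\nu$ of $S$ falls in any interval of length $\lambda=\alpha\varrho h^\mu$ with probability at most $1/2$. The Kolmogorov--Rogozin inequality \cite{petrov} says that a sum of independent variables, $n_0$ of which have this property, falls in an interval of length $2y\geq\lambda$ with probability at most $Cy/(\lambda\sqrt{n_0})$. Take $n_0\geq\alpha T/(4h)$.
\end{proof}

\subsection{The optimal order}\label{sec:main}

We now drop all global hypotheses and state the main result.

\begin{theo}\label{th:main}
Let the vector fields in \eqref{eq:sde} be smooth in an open set $U$.
\begin{itemize}
\item[(i)] The index $\mu_1$ is a.s.\ an integer or $\infty$. For each integer $\mu\geq1$, the Gauss splitting with $s\geq\mu$ stages has order $\mu-1/2$ on $\{\mu_1\geq\mu\}$, and $\mu-1/2$ is a barrier for linear queries on $\{\mu_1=\mu\}$.
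\item[(ii)] Let $r\geq1$, $\mu\in(1/2)\N$, $\mu\geq1$ and $L\geq2\mu$. The integrator \eqref{eq:scheme} has order $\mu-1/2$ on $\{\mu_r\geq\mu\}$, and $\mu-1/2$ is a barrier for $(r,L)$-queries on $\{\mu_r=\mu\}$.
\item[(iii)] Assume (H), and suppose that the least value $\mu$ that $\mu_1$ takes with positive probability is finite. For $1\leq p<\infty$ there are $c,C>0$ such that, for large $N$,
\[
cN^{-(\mu-1/2)}\leq\inf\|\widehat x-x(T)\|_p\leq CN^{-(\mu-1/2)},
\]
where the infimum is over all algorithms with $N$ linear queries.
\end{itemize}
\end{theo}
\begin{proof}
Suppose first that the fields have compact support. Both integrators make a fixed number of queries per step, so their orders are given by Propositions~\ref{prop:gauss} and~\ref{prop:taylor}. For the barriers, put
\[
y=\eta N^{-(\mu-1/2)}+h^{\mu-1/4}.
\]
By \eqref{eq:n}, $y/h^{\mu-1/2}\leq C\eta+h^{1/4}$. For large $N$, Proposition~\ref{prop:resample} and Markov's inequality give
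\[
\PP\big(E,\ |\widehat x-x(T)|\leq\eta N^{-(\mu-1/2)}\big)
\leq\varepsilon+Ch^{1/4}+\PP\big(E',\ |S-\widehat x^{\,\iota}|\leq y\big).
\]
By Lemma~\ref{lem:linear} or Lemma~\ref{lem:iterated}, the right-hand side is at most $3\varepsilon$ for small $\eta$ and large $N$, uniformly over the algorithms.

Almost surely on $\{\mu_r=\mu\}$, some $f_\beta$, $\beta\in\F$, is not identically zero along the trajectory. In case (i) this is Lemma~\ref{lem:quadratic}, and in case (ii) it follows from the definition of $\F$. Since $Y$ is invertible, the $d$ events $E$ associated with $\iota=1,\dots,d$ cover $\{\mu_r=\mu\}$ up to a null set. This proves the barriers.

In general, choose a compact set that contains the trajectory on $\Omega_T$, except with probability $\varepsilon$. Multiply all the fields, including any summands of $f_a$, by a cutoff function equal to $1$ near that set. On the event that the trajectory stays in the set, the two equations have the same solution and the same indices. The integrality of $\mu_1$ and the barriers then transfer directly.

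To transfer the orders, note that the numerical solutions of the modified equation converge uniformly on the grid. The largest displacement in any substep also tends to $0$ in probability. Except with probability tending to $0$, the computation therefore stays where the cutoff equals $1$, and it coincides with the computation for the original equation. As $\varepsilon$ is arbitrary, (i) and (ii) follow.

In (iii), the upper bound is Proposition~\ref{prop:gauss}. The lower bound follows from (i) with $\varepsilon=\PP(\mu_1=\mu)/2$.
\end{proof}

On $\{\mu_1=\infty\}$, Gauss splittings reach every order. Every finite value of $\mu_1$ also occurs. For the system
\[
dx^1=dB_1,\qquad dx^{l+1}=x^l\,dt\quad(1\leq l<\mu),\qquad dx^{\mu+1}=x^\mu\circ dB_2,
\]
the field of $[A_1,g_2^l]$ vanishes for $l<\mu-1$ and is the last unit vector for $l=\mu-1$. Lemma~\ref{lem:quadratic} then gives $\mu_1=\mu$.

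\section{Application to Langevin dynamics}

Consider, with $q,p\in\R^d$,
\[
dq=M^{-1}p\,dt,\qquad dp=F(q)\,dt-\gamma p\,dt+\sigma M^{1/2}dB,
\]
where $M$ is diagonal with entries $m_i>0$, $\gamma\geq0$, $\sigma>0$, and $F$ is smooth in an open set. Polynomial and Lennard-Jones forces are thus allowed. Here $f_a=(M^{-1}p,F(q)-\gamma p)$, and $f_i=(0,\sigma\sqrt{m_i}\,e_i)$ with $e_i$ the $i$-th unit vector.

\subsection{The indices}

The fields $f_{A_i}$ and $f_{A_ia}$ are constant. A word with $j\geq2$ stochastic letters and $f_w\neq0$ must therefore end in $aa$. Now $f_{aa}$ has degree at most one in $p$. Each further letter $a$ raises the degree by at most one, and each stochastic letter lowers it by one. The word thus contains at least $j+1$ letters $a$, and its weight is at least $3j/2+1$. Consequently $\mu_r\geq(3r+5)/2$.

On the other hand, the field of $g_i^1$ is constant, with position component $-\sigma m_i^{-1/2}e_i$. For $j\geq2$, the bracket $[g^1_{i_1},[\dots[g^1_{i_j},a]\dots]]$ has weight $3j/2+1$ and vector field
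\[
\frac{(-\sigma)^j}{\sqrt{m_{i_1}\cdots m_{i_j}}}\,\big(0,\ \partial_{i_1}\cdots\partial_{i_j}F(q)\big).
\]
Hence $\mu_r=(3r+5)/2$ whenever $\partial^{r+1}F$ does not vanish identically along the trajectory. In particular, $\mu_1=4$ whenever $\partial^2F$ does not.

\subsection{An integrator of order $7/2$}

Take the four-stage Gauss splitting. Its kicks are $p\mapsto p+\sigma M^{1/2}\xi_j$, with independent $\xi_j\sim\mathcal N(0,b_jhI)$. To carry out the five drift substeps, use the exact flows
\[
q\mapsto q+tM^{-1}p,\qquad p\mapsto e^{-\gamma t}p,\qquad p\mapsto p+tF(q).
\]
Their symmetric composition, with the force in the middle, has order two, and the triple jump \cite{yoshida} raises this to four. The resulting integrator is explicit. It uses $4d$ Gaussian variables and $15$ force evaluations per step, and no derivatives of $F$. We have not tried to minimize these numbers.

\begin{theo}\label{th:langevin}
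For the Langevin equations:
\begin{itemize}
\item[(i)] The integrator above has order $7/2$ on $\Omega_T$. For linear queries, $7/2$ is a barrier on the event that $\partial^2F$ is not identically zero along the trajectory.
\item[(ii)] If $F$ is defined in $\R^d$, has bounded derivatives of all orders $\geq1$ and is not affine, then the minimal mean square error $\inf\|\widehat x-x(T)\|_2$ with $N$ linear queries is of exact order $N^{-7/2}$, for every initial condition.
\item[(iii)] With $(r,L)$-queries, $L\geq3r+5$, order $(3r+4)/2$ is attained on $\Omega_T$. It is a barrier on the event that $\partial^{r+1}F$ is not identically zero along the trajectory.
\end{itemize}
\end{theo}
\begin{proof}
Apply Theorem~\ref{th:main} with the indices just found. For (ii) we need $\PP(\mu_1=4)>0$. By Girsanov's theorem, the law of $q(T)$ is equivalent to its law for $F=0$, which is a nondegenerate Gaussian. It therefore charges the nonempty open set $\{\partial^2F\neq0\}$.
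\end{proof}

For instance, when $\partial^3F$ does not vanish, simulating the iterated integrals with two stochastic letters raises the optimal order from $7/2$ to $5$ and no further.

\section{Further developments}

We have found the exact strong order that the usual kinds of Brownian data allow for any smooth SDE, and shown that, for linear data, splitting integrators reach it. Several matters lie outside these results.

The barriers refer to the solution driven by the Brownian motion that is observed. They do not restrict approximations in the Wasserstein sense, where that motion may be changed by a nonlinear coupling \cite{davie}, \cite{FL}. Our constants depend on the equation and on its dimension, and we have not determined the best ones. For $r\geq2$ the data are iterated integrals over intervals; we do not know whether the same barriers hold for arbitrary functionals in the first $r$ Wiener chaoses. Finally, it would be of practical interest to find the least number of force evaluations per step that yields order $7/2$ for Langevin dynamics.

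\section*{Appendix: error bounds}

Hypothesis (H) is in force. The $f_w$ then have polynomial growth and the solution has all moments.

{\em Remainders.} The remainder in \eqref{eq:taylor} is a finite sum of iterated Stratonovich integrals, indexed by words $w$ of weight $>\mu$, with innermost integrand $f_w(x(t))$ \cite[Chapter 5]{KP}. Conversion to Ito form and the Burkholder--Davis--Gundy inequality bound each of them by $\OO(h^{\|w\|})$. For a composition of flows, apply Taylor's formula to each substep in turn, from the last to the first. Each remainder is a monomial in the times $\tau_j$, of weight $>\mu$, multiplied by an average of some $f_w$ over points of norm at most $C(1+|x|+\sum|\tau_j|)$.

{\em Derivatives.} For compactly supported fields, the solution maps are smooth diffeomorphisms, and $Y(t)^{\pm1}$ is bounded in every $L^p$, uniformly for $t\leq T$ \cite{kunita}. The Ito form of the variational equations gives, uniformly in $x$,
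\begin{equation}\label{eq:variational}
\begin{aligned}
(\partial\phi(x))^{-1}&=I-\sum_i\partial f_i(x)B_i(h)+\OO(h),\\
\partial^2\phi(x)&=\sum_i\partial^2f_i(x)B_i(h)+\OO(h).
\end{aligned}
\end{equation}

{\em Stability.} Call a random map $\Psi$ {\em stable} if $Z=\Psi(x)-\Psi(y)-(x-y)$ satisfies, for each finite $p$,
\[
\|Z\|_p\leq Ch^{1/2}|x-y|,\qquad|\E Z|\leq Ch|x-y|.
\]
The exact map is stable, because the Ito coefficients are globally Lipschitz. A deterministic substep has $|Z|\leq Ch|x-y|$. For a kick, $Z$ differs from $\xi(f_i(x)-f_i(y))$ by at most $C\xi^2e^{C|\xi|}|x-y|$. A composition of a fixed number of independent stable maps is stable, so the Gauss splitting is stable. For compactly supported fields, \eqref{eq:scheme} is stable too: the $f_w$ are Lipschitz, $\widetilde J_w=\OO(h^{\|w\|})$, and the coefficients of weight $1/2$ are centred.

{\em Accumulation.} If $X_\nu$ is known at time $t_{\nu+1}$ and $p\geq2$, the inequalities of Burkholder and Minkowski give
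\begin{equation}\label{eq:burkholder}
\Big\|\max_{j}\Big|\sum_{\nu<j}X_\nu\Big|\Big\|_p\leq C_p\Big(\sum_\nu\|X_\nu\|_p^2\Big)^{1/2}+\sum_\nu\|\E_\nu X_\nu\|_p.
\end{equation}
The next lemma is a stopped version of Milstein's mean square convergence theorem \cite{MT}.

\begin{lemma}\label{lem:global}
Let $(\phi_\nu,\Psi_\nu)$ be i.i.d.\ pairs, where the $\phi_\nu$ are the exact solution maps and the $\Psi_\nu$ are stable. Suppose that, for $x\in\Sigma$,
\[
\phi_\nu(x)-\Psi_\nu(x)=\OO(h^\mu),\qquad\E\big(\phi_\nu(x)-\Psi_\nu(x)\big)=\OO(h^{\mu+1/2}).
\]
Put $x_\nu=x(t_\nu)$, $y_0=x_0$ and $y_{\nu+1}=\Psi_\nu(y_\nu)$. Let $\tau$ be the first $\nu$ with $x_\nu\notin\Sigma$, or $n$ if there is none. Then $\|\max_{\nu\leq\tau}|x_\nu-y_\nu|\|_p\leq Ch^{\mu-1/2}$ for each finite $p$.
\end{lemma}
\begin{proof}
Take $p\geq2$. Put $e_\nu=x_\nu-y_\nu$ and $u_j=\|\max_{\nu\leq\min(j,\tau)}|e_\nu|\|_p$. Apply \eqref{eq:burkholder} to
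\[
1_{\{\nu<\tau\}}(e_{\nu+1}-e_\nu)=1_{\{\nu<\tau\}}\Big(\big[\Psi_\nu(x_\nu)-\Psi_\nu(y_\nu)-e_\nu\big]+\big[\phi_\nu(x_\nu)-\Psi_\nu(x_\nu)\big]\Big).
\]
The hypotheses and the moment bounds for $x_\nu$ give
\[
u_j\leq C\Big(h\sum_{\nu<j}u_\nu^2\Big)^{1/2}+Ch\sum_{\nu<j}u_\nu+Ch^{\mu-1/2}.
\]
Hence $u_j^2\leq Ch\sum_{\nu<j}u_\nu^2+Ch^{2\mu-1}$, and the discrete Gronwall lemma completes the proof.
\end{proof}

\end{document}
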